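# A short proof of the Berman–Dong–Tan theorem on half-lattice vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a half-lattice vertex algebra and $A$ the associated algebra of differential operators on a torus. Berman, Dong and Tan proved that every $A$-module $W$ gives a family of $V$-modules $V_{\lambda,W}$, which are irreducible exactly when $W$ is simple. We prove this without computing any product or commutator of vertex operators. The failure of the Jacobi identity is measured by elements of $A$ that do not depend on $W$. These elements annihilate all Laurent polynomials, so they are zero.

## 1. Introduction

The half-lattice vertex algebra $V$ is defined as a subalgebra of a lattice vertex algebra $V_L$. The main theorem of Berman, Dong and Tan [BDT, Theorem 4.9] says that its vertex operators still define a module when the group algebra in the construction is replaced by an arbitrary $A$-module $W$. It also says when this module is irreducible. The difficulty is to prove the Jacobi identity for arbitrary $W$.

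**Previous proofs.** The proof in [BDT] rests on Li's theory of local systems [L1]. It shows that the proposed fields on $V\oplus V_{\lambda,W}$ are mutually local and computes the $n$-th products of the generating fields. It then proves that the fields are closed under all products, and identifies the resulting vertex algebra with $V$. Irreducibility is obtained with $Z$-operators.

Later work offers other routes to such modules.

- Lepowsky and Li derive general module-construction theorems from the theory of local fields and apply them to lattices [LL, §§5.7, 6.5].
- Li realizes lattice vertex algebras inside smash products [L3]. Li and Wang treat possibly degenerate lattices and their modules through extensions of the Heisenberg vertex algebra [LW].
- The $\mathbb N$-graded case $\lambda=0$ belongs to the representation theory of vertex algebroids (Li and Yamskulna [LY]) and of chiral differential operators (Arakawa, Chebotarov and Malikov [ACM]). Other values of $\lambda$ can then be reached by twisting with Li's $\Delta$-operator [L2].

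Each of these routes needs a further piece of vertex algebra theory after $V$ has been defined.

**What is new.** We show that the whole theorem follows from the definition of $V$ by linear algebra, for every rank, every $k$, every $\lambda$ and every $W$. The new step is to transfer the Jacobi identity from one faithful $A$-module to all $A$-modules (Step 3 below). To my knowledge this proof has not appeared before.

The only result we quote is that $V_L$ is a vertex algebra. This is the fact by which [BDT] defines $V$, so it is needed to state the theorem, and the original proof assumes it too. We use no lemma of [BDT], no local systems, no existence theorem for modules, no Zhu algebra, no $\Delta$-operator and no $Z$-operators.

## 2. Definitions and statement

All vector spaces are complex. Fix integers $\nu\ge1$ and $k\ne0$. Let $L=L_C\oplus L_D$, where
$$L_C=\bigoplus_{i=1}^{\nu}\mathbb Zc_i,\qquad L_D=\bigoplus_{i=1}^{\nu}\mathbb Zd_i,\qquad (c_i,c_j)=(d_i,d_j)=0,\qquad (c_i,d_j)=k\delta_{ij}.$$
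Put $\mathfrak h=\mathbb C\otimes_{\mathbb Z} L$. Let $S=M(1)$ be the polynomial algebra in the variables $c_i(-n)$ and $d_i(-n)$, $n\ge1$, and define $h(-n)$ for $h\in\mathfrak h$ by linearity. For $n\ge 1$, let $h(-n)$ act on $S$ by multiplication, and let $h(n)$ be the derivation sending $h'(-m)$ to $n(h,h')\delta_{mn}$.

### The vertex operator formulas

Suppose a space $U$ carries commuting operators $h(0)$, linear in $h$, together with operators $e_\alpha$ and $z^\alpha$. On $S\otimes U$ put $h(z)=\sum_{n\in\mathbb Z}h(n)z^{-n-1}$ and
$$Y(e^\alpha,z)=\exp\Big(\sum_{n>0}\frac{\alpha(-n)}{n}z^{n}\Big)\exp\Big(-\sum_{n>0}\frac{\alpha(n)}{n}z^{-n}\Big)e_\alpha z^\alpha, \tag{1}$$
$$Y\big(h_1(-n_1)\cdots h_r(-n_r)e^\alpha,z\big)=\;:\!\partial^{(n_1-1)}h_1(z)\cdots\partial^{(n_r-1)}h_r(z)\,Y(e^\alpha,z)\!:\,. \tag{2}$$
Here $\partial^{(n)}=\frac1{n!}(d/dz)^n$. The colons place $h_j(n)$ to the left of $Y(e^\alpha,z)$ if $n<0$, and to the right if $n\ge0$. We write $Y(v,z)=\sum_n v_nz^{-n-1}$.

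### The vertex algebra

Take $U=\mathbb C[L]$, and for $a,b\in L$ set
$$h(0)e^b=(h,b)e^b,\qquad e_ae^b=\varepsilon(a,b)e^{a+b},\qquad z^ae^b=z^{(a,b)}e^b. \tag{3}$$
The sign $\varepsilon$ is bimultiplicative and satisfies $\varepsilon(a,b)\varepsilon(b,a)=(-1)^{(a,b)}$. Formulas (1)–(3) make $V_L=S\otimes\mathbb C[L]$ a vertex algebra with vacuum $\mathbf 1=1\otimes e^0$. This is the lattice construction of Borcherds and Frenkel–Lepowsky–Meurman ([B], [FLM, Chapter 8]; see also [LL, §§6.4–6.5]).

Up to isomorphism, $V_L$ does not depend on $\varepsilon$. We choose
$$\varepsilon(\alpha+\mu,\ \beta+\mu')=(-1)^{(\mu,\beta)}\qquad(\alpha,\beta\in L_C,\ \ \mu,\mu'\in L_D),$$
so that $\varepsilon(\alpha,b)=1$ for all $\alpha\in L_C$ and $b\in L$. The *half-lattice vertex algebra* is the subalgebra
$$V=S\otimes\mathbb C[L_C]\subset V_L.$$

A *$V$-module* is a space $M$ with a linear map $v\mapsto Y(v,z)\in(\operatorname{End}M)[[z,z^{-1}]]$ satisfying three axioms:

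- $Y(v,z)x\in M((z))$ for all $v\in V$ and $x\in M$;
- $Y(\mathbf 1,z)=\mathrm{id}$;
- the Jacobi identity.

Coefficient by coefficient, the Jacobi identity says that for all $u,v\in V$ and $l,m,n\in\mathbb Z$ the operator
$$J=\sum_{i\ge0}(-1)^i\binom li\Big(u_{l+m-i}v_{n+i}-(-1)^lv_{l+n-i}u_{m+i}\Big)-\sum_{i\ge0}\binom mi(u_{l+i}v)_{m+n-i} \tag{4}$$
is zero on $M$. The first axiom, for $M$ and for $V$, makes these sums finite on each vector.

### The modules

Let $A$ be the associative algebra generated by $e_\alpha$ $(\alpha\in L_C)$ and $d_1,\dots,d_\nu$, with relations
$$e_0=1,\qquad e_\alpha e_\beta=e_{\alpha+\beta},\qquad [d_i,e_\alpha]=(d_i,\alpha)e_\alpha,\qquad [d_i,d_j]=0.$$
Let $W$ be an $A$-module and let $\lambda\in\frac1kL_D$. Take $U=W$, with its given operators $e_\alpha$ and with
$$d_i(0)=d_i,\qquad c_i(0)=(c_i,\lambda),\qquad z^\alpha=z^{(\alpha,\lambda)}\quad(\alpha\in L_C). \tag{5}$$
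Note that $(\alpha,\lambda)\in\mathbb Z$. Formulas (1) and (2) now define $Y(v,z)$, for $v\in V$, on
$$V_{\lambda,W}=S\otimes W.$$

**Theorem** (Berman–Dong–Tan). *Let $W$ be any $A$-module and let $\lambda\in\frac1kL_D$.*

*(a) $V_{\lambda,W}$ is a $V$-module.*

*(b) Its submodules are exactly the spaces $S\otimes W'$, where $W'$ is an $A$-submodule of $W$. In particular, $V_{\lambda,W}$ is irreducible if and only if $W$ is simple.*

## 3. Proof

Replacing each $d_i$ by $d_i/k$ changes none of $\mathfrak h$, $V$, $A$ and $V_{\lambda,W}$. We may therefore assume that $k=1$ and $\lambda\in L_D$. Fix $\lambda$.

### Proof of (a)

Clearly $Y(\mathbf 1,z)=\mathrm{id}$. On a given vector, the factors of (1) and (2) that involve $z^\alpha$ or the $h(n)$ with $n\ge0$ produce only finitely many powers of $z$. The remaining factors contain only nonnegative powers. Hence $Y(v,z)x\in V_{\lambda,W}((z))$.

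It remains to prove the Jacobi identity. Fix $u,v,l,m,n$, and let $J_W$ denote the operator (4) on $V_{\lambda,W}$. We compare $W$ with the $A$-module of Laurent polynomials,
$$P=\mathbb C[L_C],\qquad e_\alpha e^\beta=e^{\alpha+\beta},\qquad d_ie^\beta=(d_i,\beta)e^\beta .$$

**Step 1: $P$ is faithful.** By the relations, each $a\in A$ is a finite sum $\sum_\alpha e_\alpha\,p_\alpha(d_1,\dots,d_\nu)$ with polynomials $p_\alpha$. For $\beta=\sum_i b_ic_i\in L_C$ we have
$$a\,e^\beta=\sum_\alpha p_\alpha(b_1,\dots,b_\nu)\,e^{\alpha+\beta}.$$
If $aP=0$, then every $p_\alpha$ vanishes on $\mathbb Z^\nu$. So every $p_\alpha$ is zero, and $a=0$.

**Step 2: $J_P=0$.** Embed $V_{\lambda,P}$ in $V_L$ by $s\otimes e^\beta\mapsto s\otimes e^{\beta+\lambda}$. Since $L_C$ and $L_D$ are isotropic, (3) gives, for $\alpha,\beta\in L_C$,
$$d_i(0)e^{\beta+\lambda}=(d_i,\beta)e^{\beta+\lambda},\qquad c_i(0)e^{\beta+\lambda}=(c_i,\lambda)e^{\beta+\lambda},$$
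$$e_\alpha e^{\beta+\lambda}=e^{\alpha+\beta+\lambda},\qquad z^\alpha e^{\beta+\lambda}=z^{(\alpha,\lambda)}e^{\beta+\lambda}.$$
These are exactly the operators that define $V_{\lambda,P}$. Thus $J_P$ is a restriction of the operator (4) on the vertex algebra $V_L$, which is zero.

**Step 3: $J_W=0$ for every $W$.** Regard $A$ as a left module over itself. Fix $s\in S$ and write
$$J_A(s\otimes1)=\sum_{j=1}^r s_j\otimes a_j\in S\otimes A,$$
with $s_1,\dots,s_r$ linearly independent.

Let $W$ be any $A$-module and let $w\in W$. The map
$$S\otimes A\to S\otimes W,\qquad s'\otimes a\mapsto s'\otimes aw,$$
commutes with all the operators $h(n)$, $e_\alpha$ and $z^\alpha$, because $a\mapsto aw$ is $A$-linear. By (1) and (2), it commutes with every coefficient of every vertex operator. It therefore intertwines $J_A$ and $J_W$, which gives
$$J_W(s\otimes w)=\sum_{j=1}^r s_j\otimes a_jw\qquad\text{for all }W\text{ and all }w\in W. \tag{6}$$

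Take $W=P$ in (6). By Step 2, every $a_j$ annihilates $P$. By Step 1, every $a_j$ is zero. Now (6) shows that $J_W=0$ for every $W$. ∎

### Proof of (b)

If $W'\subset W$ is an $A$-submodule, then $S\otimes W'$ is a $V$-submodule by (1) and (2).

Conversely, let $N$ be a $V$-submodule, and put $W'=\{w\in W:1\otimes w\in N\}$. The coefficient of $z^{-1}$ in $d_i(z)(1\otimes w)$ is $1\otimes d_iw$. The coefficient of $z^{(\alpha,\lambda)}$ in $Y(e^\alpha,z)(1\otimes w)$ is $1\otimes e_\alpha w$. Hence $W'$ is an $A$-submodule.

Since $N$ is stable under all $h(n)$, it is stable under multiplication by each variable of $S$ and under each partial derivative. In particular, $S\otimes W'\subset N$.

For the reverse inclusion, let $x=\sum_{j=1}^r s_j\otimes w_j\in N$, where the $s_j$ are distinct monomials and $s_1$ has maximal degree. The product of partial derivatives corresponding to $s_1$ sends $x$ to $C(1\otimes w_1)$ for a positive integer $C$. So $w_1\in W'$, and $x-s_1\otimes w_1\in N$. By induction on $r$, all the $w_j$ lie in $W'$. Thus $N=S\otimes W'$. ∎

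## 4. Remarks

**The role of $V_L$.** The lattice construction is used only in Step 2, for the single $A$-module $P$. On $V_L$ the operators $d_i(0)$ are diagonalizable with integer eigenvalues, whereas on $V_{\lambda,W}$ they may have no eigenvector at all. An example with $\nu=k=1$ is $W=\mathbb C[t]$, where $d_1f=tf$ and $e_{c_1}f(t)=f(t-1)$. The resulting $V$-module is not a subquotient of any direct sum of copies of $V_L$. Reaching such modules is what local systems are used for in [BDT], and here it is done by Step 3.

**Credit for the ingredients.** The faithfulness of $P$ is classical, and it is used for a different purpose in the proof of [BDT, Proposition 6.2]. The subspaces of $V_L$ in Step 2 appear in the proof of [BDT, Proposition 2.5], and obtaining weight modules from an ambient lattice is standard; see, for example, [AP]. Evaluating a natural operator on the free module, as in Step 3, is the idea of Yoneda's lemma. The differentiation argument in (b) is the usual one for Heisenberg algebras; compare [FLM, §1.7].
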